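\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\add}{\mathrm{add}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\comm}{\mathrm{comm}}
\newcommand{\Tadd}{T_{\add}}
\newcommand{\Tmult}{T_{\mult}}
\newcommand{\Tcomm}{T_{\comm}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Real arithmetic without distributivity]{The decidable fragments of real arithmetic without distributivity}
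\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decision problem for the theory $T[\QQ]$ of Avigad and Friedman, which combines the additive and multiplicative theories of the ordered reals but allows only rational constants to distribute over sums. Its universal fragment is known to be decidable. We show that a single existential quantifier already gives undecidability: the set of provable sentences $\exists x\,(t(x)=0)$ is complete r.e. Hence a prefix class is decidable if and only if it is purely universal.

More generally, we classify the prefix classes of $T[F]$ for every computable subfield $F$ of the reals. We show that the universal fragment of $T[\QQ]$ is in $\PSPACE$ and is $\forall\RR$-hard, and that it becomes $\forall\RR$-complete when real algebraic constants may be used in proofs. Finally, we answer a question of Avigad and Friedman by showing that refutability without case splits is decidable.
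\end{abstract}

\maketitle

\section{Introduction}

Many inequalities that occur in mathematical proofs can be checked by alternating between additive and multiplicative reasoning, without ever multiplying out a sum. Avigad and Friedman \cite{AF} introduced first-order theories that capture such arguments. For a subfield $F$ of $\RR$, their theory $T[F]$ is the union of the additive and multiplicative theories of the reals, where both languages contain the ordering and multiplication by each element of $F$. Their analysis later became the basis of the Polya prover \cite{ALR}. This paper asks which classes of consequences of $T[F]$ can be recognized by an algorithm.

The main results of \cite{AF} are that the universal fragment of $T[F]$ is decidable under a computability hypothesis on $F$, which $\QQ$ satisfies, and that the $\forall\forall\forall\exists^*$ fragment is undecidable for every $F$. For purely existential sentences, Avigad and Friedman gave a reduction from the existential theory of the field $F$, which preserves the number of variables. A recent preprint of OpenAI \cite{OAI} shows that Hilbert's tenth problem over $\QQ$ is unsolvable, and Sun \cite{Sun} has bounded the number of unknowns by $27$. Together these results give the undecidability of the $\exists^{27}$ fragment of $T[\QQ]$.

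We show that one variable is enough, and that no number theory is needed. The theory $T[\QQ]$ proves that $\sqrt2$ exists, but it does not determine how $\sqrt2$ multiplies a sum. In a suitable model, the failures of distributivity at points infinitely close to $\sqrt2$ record the whole run of a counter machine, and a formula in one variable can check that run step by step. It follows that \emph{a prefix class of $T[\QQ]$ is decidable if and only if it has no existential quantifier}.

The same models settle the corresponding question for other computable fields (Theorem~\ref{classification}). The $\forall\exists$ and $\exists\forall$ fragments, with two variables in all, are always undecidable. The $\exists$ fragment is undecidable unless $F$ is closed under roots of positive elements, and in that case the existential consequences of $T[F]$ are just the existential truths of $F$. The universal fragment is decidable if and only if one can decide whether a polynomial over $F$ has a root in $F$.

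On the decidable side, no complexity bound is given in \cite{AF}. We place the universal fragment of $T[\QQ]$ between $\forall\RR$ and $\PSPACE$, and we determine the complexity exactly when $F$ contains the real algebraic numbers. We also settle the problem left open in \cite[Section 12]{AF}: it is decidable whether the additive and multiplicative theories can reach a contradiction by exchanging atomic comparisons alone.

Section~\ref{theories} fixes the notation. In Section~\ref{provability} we give a finite-dimensional criterion for the provability of a universal sentence, and in Section~\ref{decidability} we derive the complexity bounds. In Section~\ref{models} we build the models. In Sections~\ref{existential} and~\ref{onevariable} we use them to prove the undecidability results and complete the classification. Section~\ref{avoiding} treats refutations without case splits, and Section~\ref{conclusions} describes what remains open.

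\section{The theories $T[F]$}\label{theories}

Let $F$ be a subfield of $\RR$, and for $a\in F$ let $f_a(x)=ax$. The theories $\Tadd[F]$ and $\Tmult[F]$ are the complete theories of
\[
\langle\RR,0,1,+,-,<,(f_a)_{a\in F}\rangle
\quad\text{and}\quad
\langle\RR,0,1,\times,\div,<,(f_a)_{a\in F}\rangle,
\]
where $x\div0=0$. Their union is $T[F]$, and their common part is $\Tcomm[F]$. We write $ax$ for $f_a(x)$ and $a$ for $f_a(1)$. Integer multiples and powers of a term abbreviate repeated sums and products.

We use the following facts from \cite[Section 4]{AF}. The theory $\Tcomm[F]$ has quantifier elimination. A model of $T[F]$ is an ordered $F$-vector space containing the ordered field $F$, with a multiplication that extends scalar multiplication, obeys the usual rules for zero and signs, and makes the positive elements a divisible ordered abelian group. Conversely, every such structure is a model. Finally, if $\AAA$ is the field of real algebraic numbers, then $T[\RR]$ is conservative over $T[\AAA]$.

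We call $F$ \emph{computable} if it comes with a presentation in which the field operations and the ordering are computable. In that case the consequences of $T[F]$ are r.e., and Tarski's procedure decides sentences about the real field with parameters in $F$. A computable $F$ \emph{has a root algorithm} if one can decide whether a given real number algebraic over $F$ belongs to $F$. Equivalently, one can decide whether a polynomial over $F$ has a root in $F$. This is the hypothesis of \cite[Section 7]{AF}, provided that ``algebraic'' is read there as ``algebraic over $F$.'' We say that $F$ is \emph{closed under roots} if $c^{1/e}\in F$ for all positive $c\in F$ and all integers $e\ge2$.

For a word $w$ in the letters $\forall,\exists$, the \emph{$w$ fragment} of $T[F]$ is the set of provable prenex sentences with prefix $w$. The class $\exists\RR$ consists of the problems that are polynomial-time many-one reducible to the existential theory of the real field, and $\forall\RR$ is the class of their complements. In complexity statements, all coefficients in the input are rational and are written in binary.

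\section{Provability of a universal sentence in $T[F]$}\label{provability}

A sentence $\forall\vec x\,\varphi$, with $\varphi$ quantifier-free, is unprovable just when $\lnot\varphi$ is consistent with $T[F]$. We first simplify $\lnot\varphi$, as in \cite[Sections 2 and 6]{AF}.

A \emph{system} in variables $x_0,\dots,x_n$ consists of a finite set $A$ of homogeneous linear equations and strict inequalities over $F$, and a finite set $B$ of equations $x_ix_j=x_k$. It is \emph{consistent} if $A\cup B$ is satisfied in some model of $T[F]$ by positive elements with $x_0=1$.

Name every subterm of $\varphi$ by a variable. Guess the sign of each variable and the order relation between the two sides of each atom, and discard the guesses that make $\varphi$ true or violate the rules for zero and signs. Remove the variables that are zero, and replace the negative ones by their negatives. The remaining equations $z=x\div y$ can be written $yz=x$. Each surviving guess yields a system, in polynomial time when the coefficients are rational, and $\lnot\varphi$ is consistent if and only if one of these systems is.

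Order $\RR^{n+1}$ and $(\RR^{>0})^{2n+1}$ lexicographically. The first is a real vector space, and the second is a group under coordinatewise multiplication. For $a>0$ and $Y\in(\RR^{>0})^{2n+1}$, let $a*Y$ be the result of multiplying the middle coordinate of $Y$ by $a$. Given $X_0,\dots,X_n\in\RR^{n+1}$ and $Y_0,\dots,Y_n\in(\RR^{>0})^{2n+1}$, let $\sigma_{ij}(a)$ be $1$, $0$ or $-1$ according as $X_i$ is greater than, equal to, or less than $aX_j$. Define $\tau_{ij}(a)$ in the same way by comparing $Y_i$ with $a*Y_j$.

\begin{proposition}\label{criterion}
A system is consistent if and only if there are $X_0,\dots,X_n$ and $Y_0,\dots,Y_n$ as above such that
\begin{enumerate}
\item the $X_i$ are positive and satisfy $A$;
\item $Y_0=(1,\dots,1)$ and the $Y_i$ satisfy $B$;
\item $\sigma_{ij}(a)=\tau_{ij}(a)$ for all $i,j$ and all positive $a\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
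Let $\RR^*$ be a $|\RR|^+$-saturated elementary extension of the real exponential field. By Robinson's joint consistency theorem, the system is consistent if and only if some complete type over $\Tcomm[F]$, containing $x_0=1$ and $\vec x>0$, is consistent both with $\Tadd[F]\cup A$ and with $\Tmult[F]\cup B$; see \cite[Section 6]{AF}. By quantifier elimination and saturation, this says that there are positive tuples $\vec x,\vec y$ in $\RR^*$, with $x_0=y_0=1$, such that $\vec x$ satisfies $A$, $\vec y$ satisfies $B$, and
\begin{equation}\label{sametype}
\sgn(x_i-ax_j)=\sgn(y_i-ay_j)\quad\text{for all $i,j$ and all positive $a\in F$.}
\end{equation}

For positive $e,e'\in\RR^*$, write $e\gg e'$ if $e/e'$ is infinite. Every finite-dimensional real subspace of $\RR^*$ has a basis $e_1\gg e_2\gg\cdots$. Indeed, if two basis vectors have a finite, noninfinitesimal ratio, one can subtract a real multiple of one from the other to lower its magnitude; this process stops, because vectors of different magnitudes are independent. If the subspace contains $1$, we can take $1$ to be one of the basis vectors. In such a basis the ordering is lexicographic.

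Given $\vec x$ and $\vec y$, let $X_i$ be the coordinate vector of $x_i$ in such a basis for the span of $\vec x$, padded with zeros. The span of $1,\log y_1,\dots,\log y_n$ has such a basis with at most $n$ vectors on either side of $1$. Pad the coordinate vector of $\log y_i$ with zeros so that it has length $2n+1$ and the coefficient of $1$ is in the middle, and exponentiate its entries to obtain $Y_i$. The two sides of \eqref{sametype} are then $\sigma_{ij}(a)$ and $\tau_{ij}(a)$, so (1)--(3) hold.

Conversely, given the $X_i$ and $Y_i$, choose $e_{-n}\gg\dots\gg e_0=1\gg\dots\gg e_n$ in $\RR^*$. Index the coordinates of $X_i$ by $0,\dots,n$ and those of $Y_i$ by $-n,\dots,n$, and put
\[
x_i=\sum_k X_{ik}e_k,\qquad y_i=\exp\Big(\sum_k(\log Y_{ik})e_k\Big).
\]
Dividing every $x_i$ by $x_0$ gives the required tuples.
\end{proof}

Condition (3) has a finite description. Each $\sigma_{ij}$ has a threshold in $[0,\infty]$, below which it is $1$ and above which it is $-1$. If the first nonzero coordinates of $X_i$ and $X_j$ are in the same position, the threshold is their ratio; otherwise it is $0$ or $\infty$, according to which comes first. Likewise $\tau_{ij}$ has a threshold. If $Y_i$ and $Y_j$ agree in their first $n$ coordinates, it is the ratio of their middle coordinates; otherwise it is $0$ or $\infty$, according to the first difference. Since $F$ is dense in $\RR$, condition (3) holds for $i,j$ if and only if the two thresholds coincide and, when their common value is a positive real $r_{ij}$, either
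\[
\sigma_{ij}(r_{ij})=\tau_{ij}(r_{ij})\qquad\text{or}\qquad r_{ij}\notin F.
\]

Call a statement about the reals an \emph{avoidance sentence} if it has the form
\begin{equation}\label{avoid}
\exists z_1\dots z_N\,\big(\Phi(\vec z)\land z_1\notin F\land\dots\land z_k\notin F\big),
\end{equation}
where $\Phi$ is a formula of ordered rings with parameters in $F$. Guessing the pairs $i,j$ that use the alternative $r_{ij}\notin F$, we obtain the following.

\begin{corollary}\label{reduction}
A universal sentence is unprovable in $T[F]$ if and only if, for some sequence of guesses, an associated avoidance sentence is true. Its formula $\Phi$ is quantifier-free, and is computed from the input and the guesses, in polynomial time when the coefficients are rational. If $F=\RR$, no conjuncts $z_i\notin F$ are needed.\qed
\end{corollary}

\section{Decidability and complexity}\label{decidability}

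In \cite[Section 7]{AF}, avoidance sentences are decided by eliminating the variables one at a time. The next lemma treats all the variables at once, which is what makes a polynomial space bound possible.

For a semialgebraic set $S\subseteq\RR^N$, let $Z_i$ be the set of real $c$ such that the $i$th coordinate is identically $c$ on some nonempty relatively open subset of $S$.

\begin{lemma}\label{curve}
Each $Z_i$ is finite. Suppose that $F$ is countable, and that $Z_i\cap F\subseteq C_i\subseteq F$ for $i\le k$. Then $S$ has a point $\vec z$ with $z_i\notin F$ for all $i\le k$ if and only if it has a point with $z_i\notin C_i$ for all $i\le k$.
\end{lemma}

\begin{proof}
The set $Z_i$ is semialgebraic. It is countable, since $S$ has a countable base, and hence it is finite.

The ``only if'' direction is clear. For the converse, consider the points of $S$ with $z_i\notin Z_i\cap F$ for all $i\le k$, and choose one with as few of $z_1,\dots,z_k$ in $F$ as possible. Suppose that $z_i\in F$ for some $i\le k$. Then $z_i\notin Z_i$, so $\vec z$ is in the closure of $\{\vec y\in S: y_i\ne z_i\}$. By curve selection \cite{vdD}, there is a continuous semialgebraic path $\gamma$ with $\gamma(0)=\vec z$ that lies in this set for $t>0$. By the monotonicity theorem \cite{vdD}, each coordinate of $\gamma$ is constant or strictly monotone on some interval $[0,t_0)$, and $\gamma_i$ is not constant. As $F$ is countable, there is a $t\in(0,t_0)$ at which all the nonconstant coordinates lie outside $F$. The point $\gamma(t)$ contradicts the choice of $\vec z$.
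\end{proof}

We need two results on parallel computation. The first is due to Renegar \cite[Theorems 1.1 and 1.2]{Ren}. Fix a bound on the number of quantifier blocks, and consider a formula with $N$ variables and $m$ integer polynomials, of degree at most $d$ and coefficient length at most $\ell$. Its quantifiers can be eliminated (and, if it is a sentence, its truth decided) in parallel time polynomial in $N$, $\log(md)$, $\log\ell$, and the parallel time needed to evaluate its boolean structure. The second is due to Neff \cite{Neff}: approximating all the complex roots of an integer polynomial to a specified number of bits is in NC. These parallel algorithms can be simulated in workspace polynomial in their running time \cite{Bor}.

\begin{proposition}\label{decideavoid}
If $F$ has a root algorithm, the truth of avoidance sentences is decidable. If $F=\QQ$ and the number of quantifier blocks in $\Phi$ is bounded, it is decidable in polynomial space.
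\end{proposition}

\begin{proof}
Let $S$ be the set defined by $\Phi$. By Lemma~\ref{curve}, for any finite sets $C_i$ as in that lemma, \eqref{avoid} is equivalent to
\begin{equation}\label{finiteavoid}
\exists\vec z\,\Big(\Phi(\vec z)\land\bigwedge_{i\le k}\ \bigwedge_{c\in C_i}z_i\ne c\Big).
\end{equation}
The finite set $Z_i$ is definable over $F$, so Tarski's procedure lists its elements, and a root algorithm picks out $C_i=Z_i\cap F$. This proves the first claim.

For the second, note that $Z_i$ has a definition of polynomial size with a bounded number of blocks. Apply Renegar's algorithm to it. Since $Z_i$ is finite, each of its elements is a root of one of the nonzero integer polynomials in the output. The number, degrees and coefficient lengths of these polynomials are at most exponential. If such a polynomial has leading coefficient $a$, its rational roots lie in $a^{-1}\ZZ$. Approximate all its complex roots to within $1/(4|a|)$, and round the real parts to the nearest point of $a^{-1}\ZZ$. The resulting numbers form a set $C_i\subseteq\QQ$ that contains $Z_i\cap\QQ$.

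Now \eqref{finiteavoid} has polynomially many variables and exponentially many conjuncts, with coefficients of exponential length, so a second use of Renegar's algorithm decides it. Each of the three stages needs only polynomial workspace, and they can be composed by recomputing bits of the intermediate results on demand.
\end{proof}

\begin{theorem}\label{universal}\leavevmode
\begin{enumerate}
\item If $F$ has a root algorithm, the universal fragment of $T[F]$ is decidable.
\item The universal fragment of $T[\QQ]$ is in $\PSPACE$.
\item For every $F$, the set of universal consequences of $T[F]$ with rational coefficients is $\forall\RR$-hard. If $\AAA\subseteq F$, it is $\forall\RR$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1), which is due to Avigad and Friedman, and part (2) follow from Corollary~\ref{reduction} and Proposition~\ref{decideavoid}, by running through all the guesses.

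The lower bound in (3) is a variant of the result on compact cubes in \cite[Section 5]{AF}. It is $\exists\RR$-complete to decide whether a set of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$ \cite{AAM}. In a model of $T[F]$, each element of $[1/2,2]$ has a real standard part, determined by its cut in $\QQ$. Addition and multiplication are monotone on positive elements and correct on $\QQ$, so passing to standard parts preserves the equations. Hence $T[F]$ proves that there is no solution if and only if there is no real solution.

If $\AAA\subseteq F$, then by conservativity $T[F]$ and $T[\RR]$ prove the same sentences with rational coefficients. By Corollary~\ref{reduction}, unprovability in $T[\RR]$ is witnessed by the guesses and a real tuple, which can be checked in polynomial time on a real RAM. Problems with such witnesses belong to $\exists\RR$ \cite{EHM}.
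\end{proof}

\section{Building models of $T[F]$}\label{models}

We start from a construction of Avigad and Friedman \cite[Section 9]{AF}. Let $K$ be a real closed field containing $\RR$, and let $h\colon K\to K$ be an increasing bijection with $h(1)=1$ and $h(ax)=ah(x)$ for all $a\in F$. Keep the additive structure of $K$, and define multiplication by
\[
x\otimes y=h^{-1}(h(x)h(y)),
\]
and division likewise. The multiplicative reduct is isomorphic, via $h$, to that of $K$, so the result is a model of $T[F]$. In \cite{AF} the map $h$ is chosen generically, by a back-and-forth argument. We will instead write down a map that can be recovered from the model by a quantifier-free formula.

Let $L\supseteq\RR$ be real closed, and let $\beta\in L\setminus F$. Let $K\supseteq L$ be a real closed field with an element $\eps>0$ that is smaller than every positive element of $L$. Write $x\approx y$ if $|x-y|$ is smaller than every positive element of $L$, and put
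\[
U=\{x\in K: x\approx a\beta\text{ for some nonzero }a\in F\},\qquad b=\beta-\eps.
\]
Let $O$ be the set of elements of $K$ whose absolute value is bounded by an integer.

Let $u=(u_n)_{n\in\ZZ}$ be any sequence of rationals in $[0,1]$. Define $g\colon O\to K$ by setting $g(2n)=u_n$ and interpolating linearly on each interval $[2n,2n+2]$. All slopes of $g$ lie in $[-1/2,1/2]$, so $y\mapsto y+g(y)$ is an increasing bijection of $O$. Set
\[
h\big(a(b+y\eps)\big)=a\big(b+(y+g(y))\eps\big)\qquad(a\in F\setminus\{0\},\ y\in O),
\]
and let $h$ be the identity elsewhere.

The sets $a(b+O\eps)$ are convex, pairwise disjoint, and contained in $U$, and $h$ maps each of them increasingly onto itself. So $h$ is an increasing bijection of $K$. It commutes with multiplication by elements of $F$, and it fixes $1$ because $1\notin U$. Let $\M(\beta,u)$ be the resulting model of $T[F]$. Note that $h(x)\approx x$ for all $x$, and that $h(x)=x$ for $x\notin U$.

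For an integer $k\ge1$, consider the term
\[
\delta_k(x)=x\times(x+k+1)-x\times(x+k)-x.
\]
Below, terms are evaluated in $\M(\beta,u)$, while juxtaposition denotes the product in $K$.

\begin{lemma}\label{recover}\leavevmode
\begin{enumerate}
\item If $x\in U$, then $\delta_k(x)=h(x)-x$ for every $k\ge1$.
\item If $x\notin U$, then $\delta_k(x)=0$ for some $k\in\{1,3,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x\approx a\beta$, with $a\in F$ nonzero, and let $k\ge1$. Since $\beta\notin F$, the element $a\beta+k$ lies in neither $F\beta$ nor $F$. The first fact gives $x+k\notin U$. The second gives $a\beta(a\beta+k)\notin F\beta$, and so $h(x)(x+k)\notin U$. Hence $x\otimes(x+k)=h(x)(x+k)$ for every $k\ge1$, and the claim follows by subtraction.

(2) Call $k\in\{1,\dots,6\}$ \emph{bad} if $x+k\in U$ or $x(x+k)\in U$. The first alternative holds for at most one $k$, since $F\beta$ contains no nonzero integer. Suppose that the second holds for two values of $k$. Subtracting, we get $x\approx a\beta$ for some $a\in F$. As $x\notin U$, we have $a=0$. But then $x(x+k)\approx0$, which is a contradiction.

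So there are at most two bad values, and one of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ contains none. If $k$ is not bad, then $x\otimes(x+k)=x(x+k)$. Hence $\delta_k(x)=0$ for the smaller member $k$ of that pair.
\end{proof}

Write $\delta$ for $\delta_1$. For $j\in\ZZ$, let $\rho_j(x)$ be the term $\delta(x+2j\,\delta(x))$, and let $\Peak(x)$ be the formula
\[
\delta_1(x)\ne0\ \land\ \delta_3(x)\ne0\ \land\ \delta_5(x)\ne0\ \land\ \rho_{-1}(x)=0\ \land\ \rho_1(x)=0.
\]

\begin{lemma}\label{peak}
In $\M(\beta,u)$, the formula $\Peak(x)$ holds if and only if $x=a(b+2n\eps)$ for some nonzero $a\in F$ and some $n\in\ZZ$ with $(u_{n-1},u_n,u_{n+1})=(0,1,0)$. In that case $\delta(x)=a\eps$, and $\rho_j(x)=u_{n+j}\,a\eps$ for every $j$.
\end{lemma}

\begin{proof}
For $x=a(b+y\eps)$, with $a\in F$ nonzero and $y\in O$, Lemma~\ref{recover}(1) gives
\[
\delta_k(x)=g(y)\,a\eps,\qquad \rho_j(x)=g\big(y+2jg(y)\big)\,a\eps.
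\]
This proves the ``if'' direction and the last sentence.

Suppose that $\Peak(x)$ holds. By Lemma~\ref{recover}, $x\in U$ and $h(x)\ne x$. So $x=a(b+y\eps)$ with $g(y)>0$, and $g$ vanishes at $y\pm2g(y)$. Since the slopes of $g$ lie in $[-1/2,1/2]$, the slope must be $1/2$ throughout $[y-2g(y),y]$ and $-1/2$ throughout $[y,y+2g(y)]$. Hence $y$ is a breakpoint $2n$, and $u_n-u_{n-1}=u_n-u_{n+1}=1$. As $u$ takes values in $[0,1]$, the three values are $0,1,0$.
\end{proof}

\section{Existential consequences of $T[F]$}\label{existential}

A \emph{two-counter machine} $P$ has counters $m_1,m_2$ and finitely many instructions, which we label $2,3,\dots,s$. Each instruction has one of three forms:
\begin{enumerate}
\item[(a)] increment $m_i$ and go to $q'$;
\item[(b)] if $m_i=0$, go to $q'$, and otherwise decrement $m_i$ and go to $q''$;
\item[(c)] halt.
\end{enumerate}
The set of machines that halt when started at instruction $2$ with both counters zero is complete r.e.\ \cite{Min}.

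In a model of $T[F]$, say that $x$ \emph{represents} the configuration $(q,m_1,m_2)$ if $\Peak(x)$ holds and
\[
\delta(x)=q\,\rho_2(x)=2^{m_1+1}\rho_3(x)=2^{m_2+1}\rho_4(x).
\]
Let $\At_q(x)$ be the equation $q\,\rho_2(x)=\delta(x)$. For $i=1,2$, write $\kappa_i$ for $\rho_{2+i}$, and let $\Zero_i(x)$ be the equation $2\kappa_i(x)=\delta(x)$. Suppose that $x$ represents a configuration. Since $\delta(x)\ne0$, the formula $\At_q(x)$ holds exactly when the current instruction is $q$, and $\Zero_i(x)$ holds exactly when $m_i=0$.

Let $x^+$ be the term $x+12\,\delta(x)$. To each instruction $q$ we attach a formula $R_q(x)$. In case (a), it is
\[
\At_{q'}(x^+)\ \land\ 2\kappa_i(x^+)=\kappa_i(x)\ \land\ \kappa_{3-i}(x^+)=\kappa_{3-i}(x).
\]
In case (b), it is the conjunction of $\kappa_{3-i}(x^+)=\kappa_{3-i}(x)$ with
\begin{align*}
\Zero_i(x)&\to\At_{q'}(x^+)\land\kappa_i(x^+)=\kappa_i(x),\\
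\lnot\Zero_i(x)&\to\At_{q''}(x^+)\land\kappa_i(x^+)=2\kappa_i(x).
\end{align*}
In case (c), it is $0=1$. Finally, put
\begin{align*}
\Init(x)&\equiv\Peak(x)\land\At_2(x)\land\Zero_1(x)\land\Zero_2(x),\\
\Step(x)&\equiv\Peak(x)\to\Big(\Peak(x^+)\land\delta(x^+)=\delta(x)\land\bigwedge_q\big(\At_q(x)\to R_q(x)\big)\Big).
\end{align*}
These formulas are quantifier-free, have one variable, and use only $0,1,+,-,\times$ and equality.

\begin{lemma}\label{halts}
If $P$ halts, then $T[F]$ refutes $\exists y\,\Init(y)\land\forall x\,\Step(x)$.
\end{lemma}

\begin{proof}
Suppose that the sentence holds in a model of $T[F]$. Let $y_0$ satisfy $\Init$, and put $y_{t+1}=y_t^+$. Then $y_0$ represents $(2,0,0)$. If $y_t$ represents a configuration that is not halting, $\Step(y_t)$ implies that $y_{t+1}$ represents the next one. So some $y_t$ represents a halting configuration, and then $\Step(y_t)$ gives $0=1$.
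\end{proof}

\begin{lemma}\label{runs}
If $P$ does not halt, there is a sequence $u$ with $u_0=1$ such that, for every $L$ and $\beta$ as in Section~\ref{models}, the model $\M(\beta,u)$ satisfies $\forall x\,\Step(x)$, $\Init(b)$ and $\Init(-b)$.
\end{lemma}

\begin{proof}
Let $u_n=0$ for $n<0$. If the configuration at time $t\ge0$ is $(q,m_1,m_2)$, put
\[
(u_{6t},\dots,u_{6t+5})=\big(1,\ 0,\ 1/q,\ 2^{-m_1-1},\ 2^{-m_2-1},\ 0\big).
\]
The value $1$ occurs only at the indices $6t$, and it is flanked there by zeros. By Lemma~\ref{peak}, $\Peak$ holds exactly at the points $x_{a,t}=a(b+12t\eps)$, for nonzero $a\in F$ and $t\ge0$. By the same lemma, $\delta(x_{a,t})=a\eps$, and $x_{a,t}$ represents the configuration at time $t$. In particular $x_{a,t}^+=x_{a,t+1}$. So $\Step$ holds at these points, and it holds vacuously at all others. Finally, $\pm b=x_{\pm1,0}$ satisfies $\Init$.
\end{proof}

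\begin{theorem}\label{undecidable}
Let $F$ be any subfield of $\RR$.
\begin{enumerate}
\item $P$ halts if and only if $T[F]$ proves
\[
\forall y\,\lnot\Init(y)\ \lor\ \exists x\,\lnot\Step(x).
\]
\item Suppose that $c\in F$ is positive and $c^{1/e}\notin F$. Then $P$ halts if and only if $T[F]$ proves
\[
\exists x\,\big((x^e=c\land\lnot\Init(x))\lor\lnot\Step(x)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $P$ halts. Both sentences are then provable by Lemma~\ref{halts}, since $\Tmult[F]$ proves $\exists x\,(x^e=c)$.

Suppose that $P$ does not halt, and take $u$ from Lemma~\ref{runs}. For (1), let $L$ be a proper real closed extension of $\RR$, and let $\beta\in L\setminus\RR$. The sentence is false in $\M(\beta,u)$.

For (2), take $L=\RR$ and $\beta=c^{1/e}$. If $x^e=c$ holds in $\M(\beta,u)$, then $h(x)^e=h(c)=c$ in $K$, so $h(x)=\pm\beta$. Since $h(b)=b+u_0\eps=\beta$, we have $x=\pm b$, and so $\Init(x)$ holds. Hence the sentence is false in this model.
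\end{proof}

For $F=\QQ$ we can take $x^e=c$ to be $x\times x=1+1$. The sentence in (2) is then in the language of rings, with no ordering and no auxiliary function symbols. If we allow division, its matrix can be reduced to one equation.

\begin{corollary}\label{oneequation}
The set of terms $t(x)$ in one variable such that $T[\QQ]$ proves $\exists x\,(t(x)=0)$ is complete r.e.
\end{corollary}

\begin{proof}
In $T[\QQ]$, the formula $s=t$ is equivalent to $s-t=0$, the formula $s\ne0$ is equivalent to $1-(s\div s)=0$, and $s=0\lor t=0$ is equivalent to $s\times t=0$. So every boolean combination of equations is effectively equivalent to a single equation.
\end{proof}

The hypothesis in Theorem~\ref{undecidable}(2) cannot be dropped.

\begin{proposition}\label{rootclosed}
If $F$ is closed under roots, then $T[F]$ proves an existential sentence if and only if it is true in $F$.
\end{proposition}

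\begin{proof}
The positive elements of $F$ form a divisible group, so $F$ is a model of $T[F]$. It is also a substructure of every model.
\end{proof}

\section{Universal consequences in one variable}\label{onevariable}

We now show that the hypothesis of Theorem~\ref{universal}(1) is necessary. The idea is to describe a given algebraic number by an equation that $T[F]$ can solve by monotonicity, provided that the number lies in $F$. The substitution in the next lemma is of the kind used in Vincent's method of root isolation.

\begin{lemma}\label{vincent}
Let $F$ be computable. Given a real $\alpha$ algebraic over $F$, one can compute positive $c_1,\dots,c_d\in F$ such that the unique positive root $\gamma$ of
\begin{equation}\label{monotone}
x^d=c_1x^{d-1}+\dots+c_d
\end{equation}
belongs to $F$ if and only if $\alpha$ does.
\end{lemma}

\begin{proof}
Find a squarefree $p\in F[X]$ with complex roots $\alpha=\alpha_1,\alpha_2,\dots,\alpha_d$. For rationals $C$ and $r<\alpha$ with $p(r)\ne0$, put $\gamma_j=1/(\alpha_j-r)-C$. The polynomial $\prod_j(X-\gamma_j)$ has coefficients in $F$, which can be computed, and $\gamma_1\in F$ if and only if $\alpha\in F$.

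Fix $C$ larger than $1/|\alpha_j-\alpha|$ for all $j\ge2$, and let $r$ increase to $\alpha$. Then $\gamma_1\to+\infty$, while $\prod_{j\ge2}(X-\gamma_j)$ converges to a monic real polynomial whose roots all have negative real part. All coefficients of that limit are strictly positive. So, for $r$ close to $\alpha$, we have $\gamma_1>0$, and every coefficient of $\prod_j(X-\gamma_j)$ after the leading one is negative. A search finds $C$ and $r$ with these two properties. The positive root is unique because $\sum_ic_ix^{-i}$ is strictly decreasing for $x>0$.
\end{proof}

\begin{theorem}\label{necessary}
Let $F$ be computable. If the $\forall$ fragment of $T[F]$ is decidable, then $F$ has a root algorithm.
\end{theorem}

\begin{proof}
With $c_i$ and $\gamma$ as in Lemma~\ref{vincent}, it suffices to show that $\gamma\in F$ if and only if $T[F]$ proves
\[
\forall x\,\Big(x>0\land x^d=c_1x^{d-1}+\dots+c_d\ \to\ \bigwedge_{k=1}^{d+2}\delta(x+k)=0\Big).
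\]

Suppose that $\gamma\in F$, and work in any model. If $x>\gamma$, then $x^{d-i}<\gamma^{-i}x^d$ for $1\le i\le d$, and so
\[
\sum_ic_ix^{d-i}<\Big(\sum_ic_i\gamma^{-i}\Big)x^d=x^d.
\]
If $0<x<\gamma$, the inequalities are reversed. Hence the hypothesis forces $x=\gamma$. The conclusion follows, because $\delta$ vanishes on the subfield $F$.

Suppose that $\gamma\notin F$. Each of the sets $F\gamma^i$, for $0\le i\le d$, contains at most one of the numbers $\gamma+k$. Indeed, if it contained two, it would contain $1$ and so be equal to $F$. We can therefore choose $k\in\{1,\dots,d+2\}$ such that $\beta=\gamma+k$ lies in none of these sets. Take $L=\RR$, and let $u_n=1$ for all $n$. None of $1,\gamma,\dots,\gamma^d$ is in $U$, so $h$ fixes them all, and $\gamma$ satisfies \eqref{monotone} in $\M(\beta,u)$. But Lemma~\ref{recover} gives $\delta(\gamma+k)=h(\beta)-\beta=\eps\ne0$.
\end{proof}

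We can now state the classification.

\begin{theorem}\label{classification}
Let $F$ be a computable subfield of $\RR$, and let $w$ be a nonempty quantifier prefix.
\begin{enumerate}
\item If $w$ contains both $\forall$ and $\exists$, the $w$ fragment of $T[F]$ is complete r.e.
\item If $w$ contains only $\exists$, the $w$ fragment is complete r.e., unless $F$ is closed under roots. In that case it is the set of sentences with prefix $w$ that are true in $F$.
\item If $w$ contains only $\forall$, the $w$ fragment is decidable if and only if $F$ has a root algorithm, and then the whole universal fragment is decidable.
\end{enumerate}
In particular, the $w$ fragment of $T[\QQ]$ is decidable if and only if $\exists$ does not occur in $w$. The $w$ fragment of $T[\AAA]$ is decidable if and only if $w$ has no alternation.
\end{theorem}

\begin{proof}
The sentence in Theorem~\ref{undecidable}(1) has prenex forms with prefixes $\forall\exists$ and $\exists\forall$, and dummy quantifiers can be added freely. This gives (1). Part (2) follows from Theorem~\ref{undecidable}(2) and Proposition~\ref{rootclosed}, and part (3) from Theorems~\ref{universal} and~\ref{necessary}. Both $\QQ$ and $\AAA$ have root algorithms, and $\AAA$ is closed under roots and has a decidable theory.
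\end{proof}

\section{Avoiding disjunctions}\label{avoiding}

The heuristic proposed in \cite{AF} and implemented in \cite{ALR} lets the two theories exchange atomic comparisons until one of them finds a contradiction. The exchange may go on forever, and Avigad and Friedman asked whether its success is decidable.

Fix variables $x_1,\dots,x_n$, and let $x_0$ stand for the constant $1$. A \emph{shape} is a triple $s=(i,j,\bowtie)$, where $0\le i,j\le n$ and $\bowtie$ is one of $<,\le,>,\ge$. Let $\theta_s(a)$ be the \emph{comparison} $x_i\bowtie ax_j$. For the shape $s_0=(0,0,<)$, the comparison $\theta_{s_0}(0)$ is the contradiction $1<0$.

An instance $\Delta$ consists of finite sets $\Delta_\add$ and $\Delta_\mult$ of quantifier-free formulas in the two languages, and a finite set $\Delta_\comm$ of comparisons over $F$. Let $\Theta$ be the least set of comparisons over $F$ that includes $\Delta_\comm$ and contains every comparison over $F$ that is provable from
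\[
\Tadd[F]\cup\Delta_\add\cup\Theta\qquad\text{or from}\qquad\Tmult[F]\cup\Delta_\mult\cup\Theta.
\]
Then $T[F]$ \emph{refutes $\Delta$ without case splits} if $\theta_{s_0}(0)\in\Theta$. Since proofs are finite, this agrees with the definition by finite sequences in \cite[Section 12]{AF}.

If $a$ lies between $p$ and $q$, then $\theta_s(p)$ and $\theta_s(q)$ together imply $\theta_s(a)$. So the known comparisons of each shape can be described by an interval of coefficients, as in \cite{ALR}. We look for a family of intervals that is closed under inference. Expressing such an invariant by a first-order formula is a familiar device in program analysis \cite{Mon}. The extra difficulty here is that closure is required only for coefficients in $F$.

Let $I=(I_s)$ be a family of real intervals, which may be empty, degenerate or unbounded. An \emph{$I$-sample} is a set containing, for each shape $t$, at most two comparisons $\theta_t(p)$, with $p\in I_t$. Every finite set of comparisons with coefficients in the respective intervals is implied by an $I$-sample. Let $D^\add_s(I)$ be the set of real $a$ such that, for some $I$-sample $\Sigma$, every real solution of $\Delta_\add\cup\Sigma$ satisfies $\theta_s(a)$. Define $D^\mult_s(I)$ in the same way. Both sets are intervals, because any two samples are implied by a third.

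\begin{lemma}\label{invariant}
$T[F]$ does not refute $\Delta$ without case splits if and only if there is a family $I$ such that
\begin{enumerate}
\item $a\in I_s$ whenever $\theta_s(a)\in\Delta_\comm$;
\item $0\notin I_{s_0}$;
\item $\big(D^\add_s(I)\cup D^\mult_s(I)\big)\cap F\subseteq I_s$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given such an $I$, consider the set $\{\theta_s(a):a\in I_s\cap F\}$. By (1) it includes $\Delta_\comm$. By (3), and the fact that both theories are true of the reals, it is closed under the two rules defining $\Theta$. So it includes $\Theta$, and by (2) it omits the contradiction.

Conversely, suppose that $\theta_{s_0}(0)\notin\Theta$. Let $I_s$ be the convex hull in $\RR$ of $\{a\in F:\theta_s(a)\in\Theta\}$. Since $\Theta$ is closed under the rules, this last set is exactly $I_s\cap F$, and so (1) and (2) hold.

Let $a\in D^\add_s(I)\cap F$, with sample $\Sigma$. Each coefficient in $\Sigma$ lies between two coefficients of the same shape that occur in $\Theta$. So a finite $\Theta'\subseteq\Theta$ implies $\Sigma$ over the reals. The assertion that $\Delta_\add\cup\Theta'$ implies $\theta_s(a)$ is then a true sentence in the language of $\Tadd[F]$, and hence belongs to that theory. Thus $\theta_s(a)\in\Theta$ and $a\in I_s$. The multiplicative case is the same.
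\end{proof}

\begin{theorem}\label{nosplits}
If $F$ has a root algorithm, it is decidable whether $T[F]$ refutes $\Delta$ without case splits. For $F=\QQ$, the problem is in $\PSPACE$.
\end{theorem}

\begin{proof}
The set $\big(D^\add_s(I)\cup D^\mult_s(I)\big)\setminus I_s$ is a union of at most four intervals. Since $F$ is dense and countable, this set is disjoint from $F$ if and only if it is contained in $\{r_{s,1},\dots,r_{s,4}\}$ for some reals $r_{s,l}\notin F$.

Guess which endpoints of the intervals $I_s$ are finite and which are included. The condition of Lemma~\ref{invariant} then becomes an avoidance sentence, whose variables are the endpoints and the $r_{s,l}$. Its formula $\Phi$ asserts (1) and (2), together with the following, for each shape $s$ and for each of $\Delta_\add$ and $\Delta_\mult$: for all samples $\Sigma$ and all $a\notin I_s\cup\{r_{s,1},\dots,r_{s,4}\}$, that set of formulas has a real solution satisfying $\Sigma$ and $\lnot\theta_s(a)$.

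There are $4(n+1)^2$ shapes, so a sample is described by polynomially many reals. Subterms, and in particular quotients, can be named by variables in the innermost block. Hence $\Phi$ is a $\forall\exists$ formula of polynomial size, and Proposition~\ref{decideavoid} applies.
\end{proof}

\section{Conclusions}\label{conclusions}

For $T[\QQ]$, the boundary between decidable and undecidable prefix classes is now known exactly, and the first existential quantifier crosses it. Two questions remain.

First, we have not determined the exact complexity of the universal fragment of $T[\QQ]$. One would like to show that it is $\forall\RR$-complete, as it is for $T[\AAA]$. By recent preprints \cite{Mei,OAI2}, that would also put it in the counting hierarchy. The obstacle is the irrationality conditions in Corollary~\ref{reduction}, and some such conditions are inherent in the problem. Suppose that a straight-line program, written as a conjunction of equations $H(\vec z)$, computes a positive integer $N$ in the variable $z_m$. Then $T[\QQ]$ proves
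\[
\forall\vec z,x\,\big(H(\vec z)\land x\times x=z_m\to\delta(x)=0\big)
\]
if and only if $N$ is a perfect square. (If it is not, take $\beta=\sqrt N$, $u_0=1$ and $x=b$ in Section~\ref{models}.)

Second, when $F$ is closed under roots, Proposition~\ref{rootclosed} identifies the existential fragment with the existential theory of the field, and the absence of distributivity plays no further role. We do not know whether that theory is decidable for the smallest such field, the closure of $\QQ$ under real roots.

\end{document}
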